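\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fy}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the exact growth inequality]
{A short proof of the Trudinger--Moser inequality with the exact growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger--Moser inequality, exact growth, compactness, rearrangement.}
\subjclass[2020]{46E35, 26D10}

\begin{abstract}
Ibrahim, Masmoudi and Nakanishi characterized the nonlinear functionals on
$H^1(\R^2)$ that are bounded, or compact, under a constraint on the Dirichlet
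norm alone. We give a short proof of their theorem. After rearrangement, the
main inequality follows from two applications of the Schwarz inequality, the
second one at the point where $|x|e^{\fy(x)^2}$ is largest. The proof uses
neither the optimal descending lemma nor Moser's inequality, and it gives an
explicit pointwise bound on the integrand. One family of test functions gives
all the necessary conditions.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $d\ge3$ the Dirichlet norm controls the $L^{2d/(d-2)}$ norm. For
$d=2$ the corresponding space would be $L^\infty$, but $H^1(\R^2)$ contains
unbounded functions. What survives is exponential integrability
\cite{Yu,Po,Tr}, whose sharp form is due to Moser \cite{Mo}.

\begin{prop}\label{moser}
There is an absolute constant $C$ such that, for every open $\Omega\subset\R^2$
of finite measure,
\begin{equation}
 u\in H^1_0(\Omega),\ \|\na u\|_{L^2}\le1\implies
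 \int_\Omega e^{4\pi u^2}\,dx\le C|\Omega|.
\end{equation}
\end{prop}

On the whole plane, the natural replacement for $|\Omega|$ is $\|u\|_{L^2}^2$.
The resulting bound on $\int(e^{\alpha u^2}-1)\,dx$ holds for $\alpha<4\pi$ and
fails for $\alpha=4\pi$; see Cao \cite{Cao} and Adachi and Tanaka \cite{AT}.
Ruf \cite{Ruf} reached $4\pi$ under the stronger constraint $\|u\|_{H^1}\le1$.
Ibrahim, Masmoudi and Nakanishi \cite{IMN} kept both the exponent and the
original constraint, at the price of a quadratic denominator.

\begin{prop}\label{exact}
There is an absolute constant $C$ such that
\begin{equation}
 u\in H^1(\R^2),\ \|\na u\|_{L^2}\le1\implies
 \int_{\R^2}\frac{e^{4\pi u^2}-1}{(1+|u|)^2}\,dx\le C\|u\|_{L^2}^2.
\end{equation}
\end{prop}

The earlier proofs known to us divide the plane into two regions. In \cite{IMN},
a discrete minimization problem gives an exterior estimate for radial functions,
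called optimal descending. The interior is then handled by a summation over
annuli of two different types. Masmoudi and Sani \cite{MS}, who treat all
dimensions, keep the exterior estimate and handle the interior by Moser's
inequality. The recent short proof of Nguyen and Tran \cite[Appendix A]{NT} also
combines an exterior estimate with Proposition~\ref{moser} on a ball. Morpurgo
and Qin \cite{MQ} develop a version of this scheme for potentials. So it is
natural to ask:
\begin{center}
\emph{Can the exact growth be proved directly, without either ingredient?}
\end{center}
We show that it can. The whole estimate is Lemma~\ref{key} below, and the only
substantial result we quote is the P\'olya--Szeg\H{o} inequality. We obtain the
main theorem of \cite{IMN} in full. Proposition~\ref{exact} is a special case
of its part (B), with $2\pi K=1$.

\begin{thm}\label{main}
Let $K>0$, let $g:\R\to[0,\infty)$ be a Borel function, and put
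$G(\fy)=\int_{\R^2}g(\fy(x))\,dx$.

\noindent{\bf (B)} Boundedness. Conditions {\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item $g$ is locally bounded, $g(0)=0$, and
\[
 \limsup_{|u|\to\infty}e^{-2u^2/K}u^2g(u)<\infty,\qquad
 \limsup_{u\to0}u^{-2}g(u)<\infty.
\]
\item For some constant $C_{g,K}$, every $\fy\in H^1(\R^2)$ with
$\|\na\fy\|_{L^2}^2\le2\pi K$ satisfies $G(\fy)\le C_{g,K}\|\fy\|_{L^2}^2$.
\end{enumerate}
When {\rm(1)} fails, there are $\fy_n\in H^1(\R^2)$ with
$\|\na\fy_n\|_{L^2}^2<2\pi K$, $\|\fy_n\|_{L^2}\to0$ and $G(\fy_n)\to\infty$.

\noindent{\bf (C)} Compactness. Conditions {\rm(3)} and {\rm(4)} are equivalent.
\begin{enumerate}\setcounter{enumi}{2}
\item $g$ is continuous, and
\[
 \lim_{|u|\to\infty}e^{-2u^2/K}u^2g(u)=0,\qquad \lim_{u\to0}u^{-2}g(u)=0.
\]
\item Whenever radial functions $\fy_n$ with $\|\na\fy_n\|_{L^2}^2\le2\pi K$
converge weakly in $H^1(\R^2)$ to $\fy$, one has $G(\fy_n)\to G(\fy)<\infty$.
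\end{enumerate}
When one of the two limit conditions in {\rm(3)} fails, there are radial
$\fy_n\rightharpoonup0$ in $H^1(\R^2)$ with $\|\na\fy_n\|_{L^2}^2<2\pi K$ and
$\inf_nG(\fy_n)>0$.
\end{thm}

\begin{rem}
1) In the 2011 preprint of \cite{IMN}, conditions (1) and (3) list only the
limits. The other requirements on $g$, and the finiteness in (4), are tacit
there. Some such requirement is needed. The function equal to $(u-1)^{-1}$ on
$(1,2)$ and to $0$ elsewhere has the limits in (1) but violates (2). The
indicator function of $\{1\}$ has the limits in (3) but violates (4). We prove
that (2) and (4) force the added requirements, so no generality is lost.

2) The logarithmic variable and the test functions are Moser's \cite{Mo}, and
the idea of dilating these functions to fix their $L^2$ norm is taken from
\cite{IMN}. Step~1 of Lemma~\ref{key} is a variant of the radial estimate
\cite[Theorem 3.1 of the preprint]{IMN}. The compactness argument is the usual
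one of Strauss \cite{St}, also followed in \cite{IMN}.

3) Proofs of Proposition~\ref{moser} exploit the fact that the Schwarz
inequality can be nearly sharp only around one scale. Moser does this by
comparison with a broken line, and Adams \cite{Ad}, following Garsia, by
estimating level sets; see also \cite{Ma} and \cite[Lemma 2.4]{LS}. The use of
the tail energy $\de(t)$ below comes from this tradition. What appears to be
new is Step~2 of Lemma~\ref{key}, which locates that scale as the maximum point
of the \emph{subcritical} quantity $|x|e^{\fy(x)^2}$. Maximality then gives
decay on both sides at once. Choosing a weighted maximum is, of course, a
familiar device in blow-up analysis.
\end{rem}

Section~\ref{nec} fixes the notation and proves that (1) and (3) are necessary.
Section~\ref{rad} contains the one-dimensional estimate, from which
Section~\ref{suff} deduces (2) and (4).

\section{Necessity of (1) and (3): one family of Moser functions}\label{nec}

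Replacing $\fy$ by $\sqrt{2/K}\,\fy$ and $g(u)$ by $g(\sqrt{K/2}\,u)$, we assume
from now on that $K=2$. The constraint is then $\|\na\fy\|_{L^2}^2\le4\pi$. Put
\begin{equation}
 \Phi(u)=\frac{u^2e^{u^2}}{(1+u^2)^2}.
\end{equation}
Condition (1) says exactly that $g\le C\Phi$ on $\R$ for some $C$. The limit
conditions in (3) say that $g/\Phi\to0$ as $u\to0$ and as $|u|\to\infty$.

Given $m>0$, write a radial function as $\fy(x)=w(t)$, where
$\pi|x|^2=me^{-t}$. If $\fy\in H^1(\R^2)$, then $w$ is locally absolutely
continuous on $\R$, and for every Borel function $h\ge0$,
\begin{equation}\label{change}
 \|\na\fy\|_{L^2}^2=4\pi\int_\R w'(t)^2\,dt,\qquad
 \int_{\R^2}h(\fy)\,dx=m\int_\R h(w(t))e^{-t}\,dt.
\end{equation}

For $a\ne0$ let $\ell=|a|+1/|a|$, so that $\Phi(a)=e^{a^2}/\ell^2$. Let $\psi_a$
be the radial function given by
\[
 m=\ell^2,\qquad w(t)=\sgn(a)\min(|a|,\,t_+/\ell),\qquad t_+=\max(t,0).
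\]
Since $w=a$ for $t\ge1+a^2$, \eqref{change} gives
\begin{equation}\label{test}
 \|\na\psi_a\|_{L^2}^2=\frac{4\pi a^2}{1+a^2}<4\pi,\qquad
 \|\psi_a\|_{L^2}^2\le2,\qquad
 G(\psi_a)\ge\frac{g(a)}{e\,\Phi(a)}.
\end{equation}
Also $|\psi_a(x)|\le\ell^{-1}\bigl(\log(\ell^2/(\pi|x|^2))\bigr)_+$, which tends
to $0$ for $x\ne0$ as $\ell\to\infty$. Hence $\psi_a\rightharpoonup0$ in $H^1$
both as $a\to0$ and as $|a|\to\infty$.

Suppose that (1) fails. If $g(0)>0$, take $\fy_n=0$, for which
$G(\fy_n)=\infty$. Otherwise choose $a_n\ne0$ with
$q_n=g(a_n)/\Phi(a_n)\to\infty$, and put $\fy_n(x)=\psi_{a_n}(q_n^{1/4}x)$. By
\eqref{test},
\[
 \|\na\fy_n\|_{L^2}^2<4\pi,\qquad \|\fy_n\|_{L^2}^2\le2q_n^{-1/2}\to0,\qquad
 G(\fy_n)\ge q_n^{1/2}/e\to\infty.
\]
This is the sequence required in (B). It violates both (2) and (4).

Suppose that a limit condition in (3) fails. Choose $a_n\neq0$ with $|a_n|\to0$
or $|a_n|\to\infty$ and $\inf_ng(a_n)/\Phi(a_n)>0$. Then $\fy_n=\psi_{a_n}$ is
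the sequence required in (C). It violates (4), because $G(0)$ is $0$ or
$\infty$.

It remains to see that (4) forces continuity. We have shown that (4) implies
$g\le C\Phi$, so $g$ is continuous at $0$. Let $a_n\to a>0$, with $a_n>0$, and
put $\psi=\psi_{2a}$. Then $\min(\psi,a_n)\rightharpoonup\min(\psi,a)$ in $H^1$,
and
\[
 G(\min(\psi,a_n))=\int_{\{\psi<a_n\}}g(\psi)\,dx+g(a_n)\,|\{\psi\ge a_n\}|.
\]
Here $g(\psi)$ is bounded with compact support, and $|\{\psi=a\}|=0$. So the
integral and the measure on the right converge to their values at $a$. As
$|\{\psi\ge a\}|>0$, (4) gives $g(a_n)\to g(a)$. The case $a<0$ is symmetric.

\section{Radial estimate and the choice of a maximum point}\label{rad}

\begin{lem}\label{key}
Let $w:\R\to[0,\infty)$ be nondecreasing and locally absolutely continuous, with
\[
 \int_\R w'(t)^2\,dt\le1,\qquad w(t)^2\le e^t\quad(t\in\R).
\]
Put $I=\{t:w(t)\ge2\}$, so that $I\subset(1,\infty)$. Then there is $T\in\R$
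such that
\begin{equation}\label{pointwise}
 F(t):=\frac{e^{w(t)^2-t}}{w(t)^2}
 \le e^2\exp\Bigl(-\frac{\min(t,|t-T|)}{128}\Bigr)\qquad(t\in I).
\end{equation}
In particular, $\int_IF\,dt\le384e^2$.
\end{lem}

\begin{proof}
We may assume that $I$ is not empty, so it is a closed half-line. Let
$\de(t)=\int_t^\infty(w')^2\le1$. The Schwarz inequality gives
\begin{equation}\label{schwarz}
 (w(t)-w(s))^2\le(t-s)\bigl(\de(s)-\de(t)\bigr)\qquad(s\le t).
\end{equation}

\emph{Step 1.} For $t\in I$ take $s=-\log w(t)^2<0$. Then
$w(s)\le e^{s/2}=1/w(t)$, and \eqref{schwarz} yields
\[
 w(t)^2-2\le\Bigl(w(t)-\frac1{w(t)}\Bigr)^2\le(t-s)(1-\de(t))
 \le t+\log w(t)^2-t\de(t).
\]
Since $\log w(t)^2\le t$ and $t\ge1$, this gives both
\begin{equation}\label{step1}
 F(t)\le e^{2-t\de(t)}\quad\text{and}\quad w(t)^2\le4t\qquad(t\in I).
\end{equation}

\emph{Step 2.} Let $T$ be a maximum point of $w(t)^2-t/2$ on $I$. It exists
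because \eqref{schwarz}, with $s$ fixed so that $\de(s)<1/2$, shows that this
function tends to $-\infty$ as $t\to\infty$.

If $t\ge T$, then maximality, $w(t)\ge w(T)$ and \eqref{step1} give
\[
 F(t)\le F(T)\,e^{-(t-T)/2}\le e^{2-(t-T)/2}.
\]
If $t<T$ and $t\in I$, then maximality, \eqref{step1} and \eqref{schwarz} give
\[
 \frac{T-t}2\le w(T)^2-w(t)^2\le2w(T)\bigl(w(T)-w(t)\bigr)
 \le4\sqrt{T(T-t)\de(t)}.
\]
Hence
\[
 t\de(t)\ge\frac{t(T-t)}{64T}\ge\frac{\min(t,T-t)}{128},
\]
and \eqref{pointwise} follows from \eqref{step1}. Finally,
\[
 \int_IF\,dt\le e^2\int_0^\infty\bigl(e^{-t/128}+e^{-|t-T|/128}\bigr)dt
 \le384e^2.\qedhere
\]
\end{proof}

\begin{rem}
Step 2 also proves Moser's one-dimensional lemma. Let $w$ be nondecreasing on
$I=[0,\infty)$, with $w(0)=0$ and $\int(w')^2\le1$. Then \eqref{schwarz} with
$s=0$ gives $e^{w(t)^2-t}\le e^{-t\de(t)}$ and $w(t)^2\le t$. Step 2, applied to
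$F=e^{w^2-t}$, gives $\int_0^\infty e^{w^2-t}\,dt\le384$.
\end{rem}

\section{Proof of (2) and (4) of Theorem \ref{main}}\label{suff}

We use the following standard facts \cite[Section 3.3 and Lemma 7.17]{LL}. For
$\fy\in H^1(\R^2)$, the symmetric decreasing rearrangement $\fy^*$ of $|\fy|$ is
equimeasurable with $|\fy|$, belongs to $H^1(\R^2)$, and satisfies the
P\'olya--Szeg\H{o} inequality $\|\na\fy^*\|_{L^2}\le\|\na\fy\|_{L^2}$.

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)}]
Since $g\le C\Phi$, it is enough to show that
\begin{equation}\label{model}
 \fy\in H^1(\R^2),\ \|\na\fy\|_{L^2}^2\le4\pi\implies
 \int_{\R^2}\Phi(\fy)\,dx\le3000\,\|\fy\|_{L^2}^2.
\end{equation}
As $\Phi$ is even, we may assume that $\fy=\fy^*\ne0$. Take $m=\|\fy\|_{L^2}^2$
in \eqref{change}. Because $\fy$ is radially nonincreasing,
$\pi|x|^2\fy(x)^2\le m$, that is, $w(t)^2\le e^t$. So Lemma~\ref{key} applies to
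$w$. Using $\Phi(u)\le e^4u^2$ for $|u|<2$ and $\Phi(u)\le e^{u^2}/u^2$ for
$|u|\ge2$, we get
\[
 \int_{\R^2}\Phi(\fy)\,dx\le e^4m+m\int_IF\,dt\le(e^4+384e^2)\,m\le3000\,m.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(3)} implies {\rm(4)}]
Let $\fy_n\rightharpoonup\fy$ be as in (4), and let
$M=\sup_n\|\fy_n\|_{L^2}^2<\infty$. The limit is radial, with
$\|\na\fy\|_{L^2}^2\le4\pi$ and $\|\fy\|_{L^2}^2\le M$. Since (3) implies (1),
$G(\fy)$ and all $G(\fy_n)$ are finite. Every radial $v\in H^1(\R^2)$ satisfies
\[
 v(r)^2\le2\int_r^\infty|vv'|\,d\rho
 \le\frac{\|v\|_{L^2}\|\na v\|_{L^2}}{\pi r}\qquad(r>0).
\]
Thus evaluation at $r$ is a bounded linear functional on radial $H^1$
functions, and $\fy_n(x)\to\fy(x)$ for every $x\ne0$. The same bound shows that
$\fy_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$.

For $\e>0$ put $g_\e=\max(g-\e\Phi,0)$. By (3), $g_\e$ is continuous with
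compact support in $\R\setminus\{0\}$. So the functions $g_\e(\fy_n)$ are
uniformly bounded and vanish outside a fixed disc. By dominated convergence,
$\int g_\e(\fy_n)\,dx\to\int g_\e(\fy)\,dx$. Since $0\le g-g_\e\le\e\Phi$,
\eqref{model} gives
\[
 \limsup_{n\to\infty}|G(\fy_n)-G(\fy)|\le6000\,M\e.
\]
Letting $\e\to0$ proves (4), and with it Theorem~\ref{main}.
\end{proof}

\end{document}
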